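\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}

\title{The limit laws of wobbly intermittent maps\\ under an optimal condition on the jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interval maps of the form $x+M(x)x^{1+\alpha}$ near an indifferent fixed point, where $M$ oscillates and may jump infinitely often. Assuming neither periodicity nor a Markov property, we find the limit laws of H\"older observables and the subsequences along which they occur. The growth condition that we place on the jumps has an optimal exponent. For the discontinuous map of Coates, Holland and Terhesiu, this gives the semistable law that they conjectured and, at $\alpha=1/2$, a Gaussian law along the full sequence.
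\end{abstract}

\section{Introduction and main results}

\subsection{The problem and the main results}

Fix $\alpha\in(0,1)$ and a function $M:(0,\infty)\to(0,\infty)$ that is bounded above and away from zero. Consider
\begin{equation}\label{eq:map}
f(x)=f_M(x)=\begin{cases}x+M(x)x^{1+\alpha},&x\in[0,\frac12],\\ 2x-1,&x\in Y:=(\frac12,1],\end{cases}
\end{equation}
and write $S_nv=\sum_{j<n}v\circ f^j$. The choice $M\equiv2^\alpha$ gives the map of Liverani, Saussol and Vaienti~\cite{LSV}. For that map and a centred H\"older observable with $v(0)\ne0$, the sums $S_nv$ are asymptotically Gaussian if $\alpha\le1/2$ and stable if $\alpha>1/2$; see Gou\"ezel~\cite{G04} and Zweim\"uller~\cite{Z03}.

Coates, Holland and Terhesiu~\cite{CHT} (see also~\cite{C}) introduced the \emph{wobbly} maps given by
\[
M_1(x)=C_0\,2^{-\{-c_1^{-1}\log x\}},\qquad M_2(x)=a\big(1+b\sin(2\pi c_2^{-1}\log x)\big).
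\]
Here $\{t\}=t-\lfloor t\rfloor$, and $C_0$ is fixed by $f(\frac12^-)=1$. The function $M_1$ jumps down at the points $e^{-\ell c_1}$. Our formula for it incorporates the convention of~\cite{CHT} on fractional parts of negative numbers. Some computations in~\cite{CHT} have upward jumps instead, so we also treat
\[
\widetilde M_1(x)=C_0\,2^{-\{c_1^{-1}\log x\}},
\]
normalised in the same way.

For $\alpha\in(1/2,1)$ and H\"older exponents above $\alpha-1/2$, Theorem~1.1 of~\cite{CHT} gives a semistable limit for $f_{M_2}$ along a geometric sequence. For the discontinuous map, with $c_1$ taken large in the proof, it gives an unidentified limit along an unidentified subsequence. A semistable law for this map and the case $\alpha=1/2$ are left open in~\cite[Remarks 1.2 and 1.3]{CHT}. We answer both questions for the following larger class, in which $M$ need not be log-periodic.

\begin{itemize}
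\item[\textbf{(W1)}] $M$ is $C^2$ outside a possibly empty set $\cC$ with $\inf\{s'/s: s,s'\in\cC,\ s<s'\}>1$, and $xM'(x)$ and $x^2M''(x)$ are bounded.
\item[\textbf{(W2)}] $f$ maps $[0,1]$ into itself, and $f'\ge1$ on $(0,\frac12)\setminus\cC$.
\item[\textbf{(W3)}] With $\rho_s=M(s^-)/M(s^+)$, there is $\gamma<1$ such that
\[
\prod_{s\in\cC\cap(x,1/2)}\frac{\lceil\rho_s\rceil}{\rho_s}=O(x^{-\gamma})\quad\text{as }x\to0.
\]
\end{itemize}

For a function $K$ on $(0,\infty)$ that is bounded above and away from zero, put
\[
\Phi_K(x)=\int_x^\infty\frac{du}{K(u)u^{1+\alpha}}.
\]
For $\alpha\in(1/2,1)$ and $\theta\ge0$, let $V_\theta(K)$ be the infinitely divisible random variable with
\begin{equation}\label{eq:V}
\E e^{itV_\theta(K)}=\exp\Big(\theta\int_0^\infty\big(e^{it\Phi_K(x)}-1-it\Phi_K(x)\big)\,dx\Big).
\end{equation}
An \emph{acip} is an absolutely continuous invariant probability measure.

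\begin{thm}\label{thm:main}
Assume (W1)--(W3). Then $f$ has finitely many ergodic acips, and their basins cover almost all of $[0,1]$. Let $\mu$ be one of them. Its density $h$ has bounded variation on $Y$; put $\theta=\frac12h(\frac12^+)$.

Let $v$ be H\"older of any exponent $\nu>0$, with $\int v\,d\mu=0$. The following hold under every absolutely continuous probability measure $\mu'$ on the basin of $\mu$.
\begin{itemize}
\item[i)] If $\alpha<1/2$, or if $v(0)=0$ and $\nu>\alpha-1/2$, then $n^{-1/2}S_nv\to^d\mathcal N(0,\sigma^2)$ for some $\sigma\ge0$.
\item[ii)] If $\alpha=1/2$, then $S_nv/\sigma_n\to^d\mathcal N(0,\theta v(0)^2)$, where $\sigma_n^2=n\int_{1/n}^1\Phi_M(x)^2\,dx$.
\item[iii)] If $\alpha>1/2$, $n_j\to\infty$ and $M(\cdot/n_j)\to K$ in $L^1_{\rm loc}(0,\infty)$, then
\[
n_j^{-\alpha}S_{n_j}v\to^d v(0)V_\theta(K).
\]
\item[iv)] Let $\alpha>1/2$ and $\theta v(0)\ne0$. If $n_j\to\infty$ and $n_j^{-\alpha}S_{n_j}v-B_j$ converges in distribution for some constants $B_j$, then $M(\cdot/n_j)$ converges in $L^1_{\rm loc}(0,\infty)$. Along the full sequence,
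\begin{equation}\label{eq:merge}
\sup_{x\in\R}\Big|\mu'\big(n^{-\alpha}S_nv\le x\big)-\P\big(v(0)V_\theta(M(\cdot/n))\le x\big)\Big|\to0.
\end{equation}
\end{itemize}
\end{thm}

The next result applies this to the maps of~\cite{CHT}.

\begin{thm}\label{thm:ex}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[a)] $M_1$ satisfies (W1)--(W3) for every $c_1>0$ for which $f_{M_1}$ maps $[0,1]$ into itself, in particular for all $c_1\ge\log3$. If also $c_1>\log2$, then the acip is unique and $\theta>0$.
\item[b)] $\widetilde M_1$ satisfies (W1)--(W3) for every $c_1>\log2$. If $c_1\ge6$, then the acip is unique and $\theta>0$.
\item[c)] If $M$ is continuous and satisfies (W1) and (W2), then (W3) holds, the acip is unique and $\theta>0$. This covers $M_2$ whenever it satisfies (W2).
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
In Theorem~\ref{thm:main}, let $\theta v(0)\neq0$ and let $M$ be log-periodic with least period $e^c>1$. (Thus $c=c_1$ for $M_1$ and $\widetilde M_1$, and $c=c_2$ for $M_2$.)

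If $\alpha>1/2$ and $n_j\to\infty$, then $n_j^{-\alpha}S_{n_j}v$ converges in distribution if and only if $\log n_j$ converges modulo $c$. In particular,
\[
k_n^{-\alpha}S_{k_n}v\to^d v(0)V_\theta(M),\qquad k_n=\lfloor e^{cn}\rfloor,
\]
and the limit is semistable of index $1/\alpha$ but not stable.

If $\alpha=1/2$, then $S_nv/\sqrt{n\log n}\to^d\mathcal N\big(0,\ \theta v(0)^2c^{-1}\int_1^{e^c}\Phi_M^2\,dx\big)$.
\end{cor}

Finally, the bound $\gamma<1$ is optimal, and a restriction on $c_1$ is necessary for $\widetilde M_1$.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[a)] For every $\alpha\in(0,1)$ there is an $M$ satisfying (W1), (W2) and the estimate in (W3) with $\gamma=1$, such that $S_nv=nv(0)+O(\log n)$ almost everywhere for every Lipschitz $v$. In particular, $f_M$ has no acip.
\item[b)] Let $\alpha\in(1/2,1)$, and let $c_1$ be equal to or slightly larger than $(\log2)/(1+\alpha)$. Then $\widetilde M_1$ satisfies (W1) and (W2), but $n^{-\alpha}S_nv\to0$ in probability for every ergodic acip and every centred H\"older $v$.
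\end{itemize}
\end{thm}

\begin{rmk}
The sequence printed in~\cite[Theorem 1.1]{CHT} is $\lfloor e^{\alpha cn}\rfloor$. The number $e^{\alpha c}$ is the period of the return time tail, whereas the period in time is $e^c$. As $\alpha n$ does not converge modulo $1$, that sequence must be replaced by $\lfloor e^{cn}\rfloor$.
\end{rmk}

\begin{rmk}
The condition $c_1>\log2$ says that all the points $e^{-\ell c_1}$, $\ell\ge1$, lie in $(0,\frac12)$, as they do in~\cite{CHT}. For $M_1$ with $c_1\le\log2$, and for $\widetilde M_1$ with $\log2<c_1<6$, we have not decided whether the acip is unique or whether $\theta>0$.
\end{rmk}

\subsection{Method of proof and the dynamical ingredient}

Let $\tau$ be the first return time to $Y$ and let $F=f^\tau$. When $M$ jumps, $F$ need not be Markov and its branches can have arbitrarily short images. In~\cite{CHT} this is handled by inducing again, which loses the exact tail of the return time. We keep the first return map and work with functions of bounded variation, as in~\cite{Z03}. The following estimate makes this possible.

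\begin{thm}\label{thm:dyn}
Assume (W1)--(W3). Up to a countable set, $Y$ has a partition $\cZ$ into open intervals on each of which $\tau$ is constant and $F$ is $C^2$ with $F'\ge2$. With $a_Z=\sup_Z(1/F')+\var_Z(1/F')$,
\[
\sum_{Z\in\cZ}\tau(Z)^\eta a_Z<\infty\qquad\text{for }0\le\eta<(1-\gamma)/\alpha.
\]
\end{thm}

Since $\eta$ may be arbitrarily small, the usual error bound in the spectral method of~\cite{AD} is too weak here. We improve it by interpolation, an idea used for Gibbs--Markov maps by Gou\"ezel~\cite{G10}. The part of the observable that vanishes at $0$ is handled by Gordin's martingale method~\cite{Gor}.

\paragraph{Notation}
We write $\beta=1/\alpha$, $g(x)=M(x)x^{1+\alpha}$ and $\Phi=\Phi_M$. Lebesgue measure is $m$, and $|\cdot|_p$ is the norm of $L^p(m)$. The relation $A\ll B$ means $A=O(B)$, and $A\approx B$ means $A\ll B\ll A$. We take $M$ right continuous on $(0,\frac12)$, which affects only countably many orbits.

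\section{Background on the limit laws}\label{sec:laws}

Let $\alpha\in(1/2,1)$ and $\theta>0$. An infinitely divisible law with characteristic function $e^{\Psi}$ is (strictly) \emph{semistable} of index $\beta$ if $\Psi(\lambda^{\alpha}t)=\lambda\Psi(t)$ for some $\lambda>1$. For these laws, and for merging statements like~\eqref{eq:merge} for independent summands, see Cs\"org\H{o} and Megyesi~\cite{CM}.

By (W1), the functions $M(\cdot/\lambda)$, $\lambda>0$, have uniformly bounded variation on each compact subinterval of $(0,\infty)$. Their closure $\mathcal M$ in $L^1_{\rm loc}(0,\infty)$ is therefore compact. Uniformly in $K\in\mathcal M$,
\begin{equation}\label{eq:Phi}
\Phi_K(x)\approx-x\Phi_K'(x)\approx x^{-\alpha}.
\end{equation}

\begin{lemma}\label{lem:laws}
For $K\in\mathcal M$, the distribution function of $V_\theta(K)$ is continuous, and it depends continuously on $K$ in the supremum norm. If the laws of $V_\theta(K)$ and $V_\theta(K')$ are translates of each other, then $K=K'$.
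\end{lemma}

\begin{proof}
The set $\{1\le|t|\Phi_K\le2\}$ has measure $\approx|t|^\beta$. Hence~\eqref{eq:V} has modulus at most $e^{-\delta|t|^\beta}$ for some $\delta>0$, and the law has a density. If $K_j\to K$, then $\Phi_{K_j}\to\Phi_K$ pointwise. For fixed $t$ the integrand in~\eqref{eq:V} is $O(\min(x^{-\alpha},x^{-2\alpha}))$, so the laws converge weakly. Since the limit has no atoms, the distribution functions converge uniformly. Finally, the L\'evy measure gives mass $\theta\Phi_K^{-1}(s)$ to $(s,\infty)$, so it determines $K$.
\end{proof}

The last formula also shows that $V_\theta(K)$ is stable only if $K$ is constant. If $K(e^cx)=K(x)$, then $\Phi_K(e^cx)=e^{-\alpha c}\Phi_K(x)$, and so $V_\theta(K)$ is semistable with $\lambda=e^c$.

\section{Abstract setup}\label{sec:abs}

\subsection{Assumptions and the transfer operator}

Let $F:Y\to Y$ be an increasing diffeomorphism on each element of a countable partition $\cZ$ (mod $m$) into open intervals. Let $\tau:Y\to\mathbb N$ be constant on each element, and define $a_Z$ as in Theorem~\ref{thm:dyn}. We assume:
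\begin{itemize}
\item[\textbf{(H1)}] $m(\tau>t)\ll t^{-\beta}$, where $\beta>1$.
\item[\textbf{(H2)}] $\inf F'>1$ and $\sum_Z\tau(Z)^\eta a_Z<\infty$ for some $\eta>0$.
\end{itemize}
Let $L$ be the transfer operator of $F$ with respect to $m$, and let $\|\cdot\|$ be the norm of $BV=BV(Y)$. The formula for $L$ gives
\begin{equation}\label{eq:branch}
\|L(1_Zu)\|\ll a_Z\big(\sup\nolimits_Z|u|+\var_Zu\big).
\end{equation}

Since $\inf F'>1$ and $\sum a_Z<\infty$, the theorem of Rychlik~\cite{R} applies. It gives $d\ge1$, $\vartheta<1$ and a bounded projection $E$ of $L^1(m)$ onto a finite-dimensional subspace of $BV$ such that
\begin{equation}\label{eq:Ry}
LE=EL,\qquad L^dE=E,\qquad\|L^k(I-E)\|\ll\vartheta^k.
\end{equation}
Moreover, $F$ has finitely many ergodic acips, and their densities lie in $BV$. Note that $L^{dk}u\to Eu$ in $L^1(m)$ for every $u\in L^1(m)$.

Almost every orbit enters the set where one of these densities is positive. Indeed, let $A$ be the set of points that never do. Then $\sum_{k<d}L^kE1_A$ is an invariant density that is singular to every ergodic acip, so $m(A)=0$.

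Fix an ergodic acip $d\mu_Y=h_0\,dm$. Put $\tau_k=\sum_{j<k}\tau\circ F^j$ and $\bar\tau=\int\tau\,d\mu_Y$.

\subsection{Results in the abstract setup}

\begin{prop}\label{prop:eig}
Let $\beta\in(1,2]$. There is a function $\lambda(t)$ such that, as $t\to0$,
\[
\sup_k\Big|\int e^{it\tau_k}d\mu_Y-\lambda(t)^k\Big|\to0,\qquad
\lambda(t)-\int e^{it\tau}d\mu_Y=\begin{cases}o(|t|^\beta),&\beta<2,\\O(t^2),&\beta=2.\end{cases}
\]
\end{prop}

\begin{prop}\label{prop:mart}
Let $W\in L^p(m)$ with $p>1$ and $\int W\,d\mu_Y=0$. Suppose that there are $a,b>0$ and functions $W_N$, $N\ge1$, with
\[
|W-W_N|_1\ll N^{-a},\qquad\sup_{Z\in\cZ}\big(\sup\nolimits_Z|W_N|+\var_ZW_N\big)\ll N^b.
\]
Then, for $q\in(1,2]$ with $q<p$,
\[
\Big\|\max_{k\le n}\Big|\sum_{j<k}W\circ F^j\Big|\Big\|_{L^q(\mu_Y)}\ll n^{1/q}.
\]
If $p>2$, then $n^{-1/2}\sum_{j<n}W\circ F^j$ converges under $\mu_Y$ to a centred, possibly degenerate, normal law.
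\end{prop}

\subsection{Proof of Proposition~\ref{prop:eig}}

Let $\B=\{u\in BV:u=0\text{ a.e.\ on }\{h_0=0\}\}$ and $\B_0=\{u\in\B:\int u\,dm=0\}$. Both spaces are closed and invariant under $L$ and $E$. By ergodicity, $L$ has no nonzero fixed vector in $\B_0$. Thus $1$ is a simple isolated eigenvalue of $L|_\B$.

Fix $q\in(1,\infty)$. We claim that, uniformly for $z$ near $1$,
\begin{equation}\label{eq:res}
|(z-L)^{-1}u|_q\ll|u|_1^{1/q}\|u\|^{1-1/q},\qquad u\in\B_0.
\end{equation}
To see this, write
\[
(z-L)^{-1}u=(z-L)^{-1}Eu+\sum_{k\ge0}z^{-k-1}L^k(I-E)u.
\]
The first term is $O(|u|_1)$ in $BV$, because $E\B_0$ has finite dimension. Also $|L^k(I-E)u|_1\ll|u|_1$ and $|L^k(I-E)u|_\infty\ll\vartheta^k\|u\|$. Now~\eqref{eq:res} follows from $|\cdot|_q\le|\cdot|_1^{1/q}|\cdot|_\infty^{1-1/q}$.

Define $L_tu=L(e^{it\tau}u)$ on $\B$. By~\eqref{eq:branch},
\[
\|L_t-L\|\ll\sum_Za_Z\min(1,|t|\tau(Z))\to0\quad\text{as }t\to0.
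\]
So for small $t$ we have $L_th_t=\lambda(t)h_t$, where $\lambda(t)\to1$, $h_t\to h_0$ in $\B$ and $\int h_t\,dm=1$. Since $L_t$ contracts $L^1(m)$,
\[
\Big|\int e^{it\tau_k}d\mu_Y-\lambda(t)^k\Big|=\Big|\int L_t^k(h_0-h_t)\,dm\Big|\le|h_t-h_0|_1.
\]
This proves the first assertion.

Let $1<p<\beta$ and $1/p+1/q=1$. By (H1) we have $\tau\in L^p(m)$, so
\begin{equation}\label{eq:err}
\Big|\lambda(t)-\int e^{it\tau}d\mu_Y\Big|=\Big|\int(e^{it\tau}-1)(h_t-h_0)\,dm\Big|\ll|t|\,|h_t-h_0|_q.
\end{equation}
With $Qu=u-h_0\int u\,dm$, the eigenvalue equation reads
\[
(\lambda(t)-L)(h_t-h_0)=Q(L_t-L)h_t=\sum_{j\ge0}Qu_j,\qquad u_j=L\big(1_{\{2^j\le\tau<2^{j+1}\}}(e^{it\tau}-1)h_t\big).
\]
Put $\delta_j=\min(1,2^j|t|)$. Then (H1) gives $|Qu_j|_1\ll\delta_j2^{-j\beta}$, while (H2) and~\eqref{eq:branch} give $\|Qu_j\|\ll\delta_j2^{-j\eta}$. By~\eqref{eq:res},
\[
|h_t-h_0|_q\ll\sum_{j\ge0}\delta_j2^{-j\sigma},\qquad\sigma=\frac\beta q+\frac\eta p.
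\]
As $p\uparrow\beta$ we have $\sigma\to\beta-1+\eta/\beta$, so we can choose $p$ with $\sigma>\beta-1$. The sum is then $o(|t|^{\beta-1})$ if $\beta<2$, and $O(|t|)$ if $\beta=2$. Inserting this in~\eqref{eq:err} completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:mart}}

Let $Pu=L(uh_0)/h_0$, which contracts every $L^q(\mu_Y)$. Put $W^0=E(Wh_0)/h_0$. This is the $L^1(\mu_Y)$ limit of $P^{dk}W$, so it belongs to $L^p(\mu_Y)$.

By~\eqref{eq:branch} we have $\|L(W_Nh_0)\|\ll N^b$. Hence~\eqref{eq:Ry} gives
\[
\|P^k(W-W^0)\|_{L^1(\mu_Y)}=|L^k(I-E)(Wh_0)|_1\ll N^{-a}+\vartheta^kN^b.
\]
Taking $N\approx\vartheta^{-k/(a+b)}$ shows that this decays exponentially. By interpolation with $L^p(\mu_Y)$, so does the norm in $L^q(\mu_Y)$.

Next, $P^dW^0=W^0$, and $\sum_{k=1}^dP^kW^0=0$ by ergodicity. It follows that
\[
\chi=\sum_{k\ge1}P^k(W-W^0)-\frac1d\sum_{k=1}^dkP^kW^0
\]
lies in $L^q(\mu_Y)$ and solves $(I-P)\chi=PW$. Thus $W=\xi+\chi\circ F-\chi$ with $\xi\in L^q(\mu_Y)$ and $P\xi=0$.

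The functions $\xi\circ F^j$ form a stationary ergodic sequence of reverse martingale differences. The maximal estimate follows from the inequalities of Doob and Burkholder and from $\|\max_{k\le n}|\chi\circ F^k|\|_{L^q(\mu_Y)}\ll n^{1/q}$. If $p>2$, take $q=2$ and apply the martingale central limit theorem.\qed

\section{The tail of the first return time, and verification of (H1)}\label{sec:tail}

We return to the map~\eqref{eq:map}. By (W1), there is a sequence $\frac12=z_0>z_1>\cdots$ that contains $\cC\cap(0,\frac12)$ and satisfies $1+\delta\le z_{\ell-1}/z_\ell\le4$ for some $\delta>0$.

For $x\in(0,\frac12]$, write $x_j=f^j(x)$ and $T=T(x)=\min\{j:x_j>\frac12\}$. A \emph{step} is an interval $[x_j,x_{j+1}]$ with $j<T$. It is \emph{regular} if it contains no $z_\ell$. Each $z_\ell$ lies in at most two steps.

A step has length $g(x_j)\approx x_j^{1+\alpha}$, so an interval $[z,2z]$ contains $O(z^{-\alpha})$ of the points $x_j$, $j<T$. Summing over dyadic intervals gives
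\begin{equation}\label{eq:sums}
\sum_{j<T}x_j^{\,\nu}\ll\begin{cases}x^{\nu-\alpha},&0\le\nu<\alpha,\\\log(1/x),&\nu=\alpha,\\1,&\nu>\alpha.\end{cases}
\end{equation}
By (W1) we also have $|g'(x)|\ll x^\alpha$ and $|g''(x)|\ll x^{\alpha-1}$ outside $\cC$.

\begin{prop}\label{prop:tail}
We have $T(x)=\Phi(x)+O(\log(1/x))$. For $u\in BV$,
\[
\int_{\{\tau>t\}}u\,dm=\big(\tfrac12u(\tfrac12^+)+o(1)\big)\Phi^{-1}(t)\quad\text{as }t\to\infty.
\]
In particular (H1) holds, since $\Phi^{-1}(t)\approx t^{-\beta}$.
\end{prop}

\begin{proof}
On a regular step, $g=g(x_j)(1+O(x_j^\alpha))$, so the integral of $1/g$ over it is $1+O(x_j^\alpha)$. There are $O(\log(1/x))$ other steps, and the integral over each is $O(1)$. Summing and using~\eqref{eq:sums} proves the first statement.

Now $\tau(y)=1+T(2y-1)$ for $y\in(\frac12,\frac34]$. So for $\eps>0$ and large $t$, the set $f(\{\tau>t\})$ lies between the two intervals $(0,\Phi^{-1}((1\pm\eps)t))$. By~\eqref{eq:Phi}, both have length $(1+O(\eps))\Phi^{-1}(t)$. The second statement follows.
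\end{proof}

\section{Proof of Theorem~\ref{thm:dyn}, and verification of (H2)}

Write $I_\ell=[z_\ell,z_{\ell-1})$ and $\rho_\ell=M(z_\ell^-)/M(z_\ell^+)$ for $\ell\ge1$. Call $x\in(0,\frac12]$ a \emph{cut point} if $x_j\in\{z_0,z_1,\dots\}$ for some $j<T(x)$. On any interval $[z,\frac12]$ with $z>0$, the time $T$ is bounded and $f$ has finitely many injective branches. So such an interval contains finitely many cut points.

Let $J$ be an open interval between consecutive cut points. Then $T$ is constant on $J$, and $f^T|_J$ is $C^2$ with derivative at least $1$. The intervals $f^jJ$, $j<T$, are disjoint, because $T$ takes different values on them. Therefore
\begin{equation}\label{eq:dist}
\var_J\log(f^T)'\le\int_0^{1/2}|g''|\,dx<\infty.
\end{equation}

\begin{lemma}\label{lem:der}
If $x\in I_\ell$ is not a cut point, then $(f^T)'(x)\approx z_\ell^{-1-\alpha}\rho_1\cdots\rho_{\ell-1}$.
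\end{lemma}

\begin{proof}
Define $G=g/(\rho_1\cdots\rho_{\ell-1})$ on $I_\ell$. Then $G$ is continuous on $(0,\frac12)$ and $|(\log G)'(x)|\ll1/x$. On a regular step, Taylor's formula gives
\[
\frac{G(x_{j+1})}{G(x_j)}=\frac{g(x_j+g(x_j))}{g(x_j)}=f'(x_j)+O(x_j^{2\alpha}).
\]
On a step with $j<T-1$ that contains $z_i$, both $\log f'(x_j)$ and $\log(G(x_{j+1})/G(x_j))$ are $O(z_i^\alpha)$. These errors have bounded sum, by~\eqref{eq:sums} and because $\sum_iz_i^\alpha<\infty$. Hence $(f^T)'(x)\approx G(x_{T-1})/G(x)\approx1/G(x)$.
\end{proof}

\begin{lemma}\label{lem:count}
The number of cut points in $I_\ell$ is $O\big(\ell z_\ell^{-\alpha}\lceil\rho_1\rceil\cdots\lceil\rho_{\ell-1}\rceil\big)$.
\end{lemma}

\begin{proof}
Choose $\ell_0$ so that $f([0,z_\ell])\subset[0,z_{\ell-1})$ for all $\ell\ge\ell_0$. For these $\ell$, the set
\[
D_\ell=\{x<z_\ell:f(x)\ge z_\ell\}
\]
lies in $(z_{\ell+1},z_\ell)$. Let $N_\ell$ be the number of cut points in $D_\ell$.

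Let $\ell>\ell_0$. The orbit of $x\in I_\ell$ stays in $I_\ell$ until it reaches a point $\pi(x)\in D_{\ell-1}$. If $x\ne z_\ell$ is a cut point, so is $\pi(x)$. Since $f$ is injective on $I_\ell$, each fibre of $\pi$ is part of a single orbit. Since $g$ is nondecreasing on $I_\ell$, the points of a fibre are at least $g(z_\ell)$ apart. Thus $I_\ell$ contains at most $1+O(z_\ell^{-\alpha})N_{\ell-1}$ cut points.

The map $f$ sends the cut points in $D_\ell$ injectively to cut points in $I_\ell\cap[z_\ell,z_\ell+\rho_\ell g(z_\ell))$. This interval contains at most $\lceil\rho_\ell\rceil$ points of each fibre. Hence $N_\ell\le1+\lceil\rho_\ell\rceil N_{\ell-1}$, and so $N_\ell\ll\ell\lceil\rho_1\rceil\cdots\lceil\rho_\ell\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Let $\cZ$ consist of $(\frac34,1)$ and the intervals $(1+J)/2$. Then $F'\ge2$, and $a_Z\ll\sup_Z1/F'$ by~\eqref{eq:dist}. If $fZ\subset I_\ell$, then $\tau(Z)\ll z_\ell^{-\alpha}$. The two lemmas and (W3) give
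\[
\sum_{Z:\,fZ\subset I_\ell}\tau(Z)^\eta a_Z\ll\ell\,z_\ell^{1-\alpha\eta}\prod_{i<\ell}\frac{\lceil\rho_i\rceil}{\rho_i}\ll\ell\,z_\ell^{1-\gamma-\alpha\eta}.
\]
This is summable in $\ell$ when $\alpha\eta<1-\gamma$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

Section~\ref{sec:abs} now applies to the first return map. Every $x>0$ enters $Y$, and $\tau\in L^1(m)$. So the ergodic acips of $f$ and of $F$ correspond through $\mu_Y=\bar\tau\mu|_Y$. This gives the first statements of the theorem, and shows that $f$ is ergodic for $m$ on the basin of $\mu$.

We use~\cite[Theorem 1]{Z07}: if $f$ is nonsingular and ergodic and $R_j\circ f-R_j\to0$ in measure, then convergence in law of $R_j$ under one absolutely continuous probability measure implies the same convergence under all of them. Since $v$ is bounded, it therefore suffices to prove i)--iii) under $\mu_Y$.

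Put $\phi=1-\bar\tau1_Y$, so that $\int\phi\,d\mu=0$. Let $w=v$ if $\alpha<1/2$, and $w=v-v(0)\phi$ otherwise. Let $r_n=S_n1_Y$ be the number of visits to $Y$ before time $n$.

\subsection{The sums $S_nw$, and part i)}

Set $W=\sum_{j<\tau}w\circ f^j$ and $W^*=\sum_{j<\tau}|w|\circ f^j$. Then $\int W\,d\mu_Y=0$.

If $\alpha<1/2$, then $W^*\ll\tau\in L^p(m)$ for some $p>2$. If $\alpha\ge1/2$, we may decrease $\nu$ so that $\nu<\alpha$, keeping $\nu>\alpha-1/2$ in case i). Since $|w(x)|\ll x^\nu$ on $[0,\frac12]$, estimate~\eqref{eq:sums} and Proposition~\ref{prop:tail} give $W^*\ll\tau^{1-\nu/\alpha}$. So $W^*\in L^p(m)$ for all $p<1/(\alpha-\nu)$. This allows $p>\beta$, and it allows $p>2$ in case i).

Let $v_N$ be a piecewise linear interpolant of $v$ with mesh $\approx N^{-2/\nu}$. Then $|v-v_N|_\infty\ll N^{-2}$ and $\var v_N\ll N^{2/\nu}$. Define $W_N$ on $\{\tau\le N\}$ by replacing $w$ with $w+v_N-v$ in $W$, and put $W_N=0$ elsewhere. Then $|W-W_N|_1\ll N^{-1}+N^{1-\beta}$. For $j<\tau(Z)$, the map $f^j$ is monotone on $Z$ and $\phi\circ f^j$ is constant there. Hence $\sup_Z|W_N|+\var_ZW_N\ll N^{1+2/\nu}$, and Proposition~\ref{prop:mart} applies.

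On $Y$ we have $r_n\le n$ and
\[
\Big|S_nw-\sum_{j<r_n}W\circ F^j\Big|\le\max_{k\le n}W^*\circ F^k.
\]
The right side is $O(n^{1/p})$ in $L^p(\mu_Y)$. Also $r_n/n\to1/\bar\tau$ almost surely.

In case i), the maximal estimate with $q=2$ shows that $\sum_{j<k}W\circ F^j$ varies by $O(\sqrt{\eps n})$ in $L^2(\mu_Y)$ over the range $|k-n/\bar\tau|\le\eps n$. So we may replace $r_n$ by $\lfloor n/\bar\tau\rfloor$, and i) follows from Proposition~\ref{prop:mart}.

From now on $\alpha\ge1/2$. Put $A_n=n^\alpha$ if $\alpha>1/2$, and $A_n=\sigma_n\approx\sqrt{n\log n}$ if $\alpha=1/2$. Use the maximal estimate with some $q>\beta$ in the first case and with $q=2$ in the second. It gives
\begin{equation}\label{eq:negl}
S_nw/A_n\to0\quad\text{in $\mu_Y$-probability.}
\end{equation}

\subsection{The sums $S_n\phi$, and parts ii)--iv)}

Let $\psi(t)=\int_0^1(e^{it\Phi}-1-it\Phi)\,dx$. For an integrable random variable $X\ge0$,
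\[
\E(e^{itX}-1-itX)=it\int_0^\infty(e^{its}-1)\P(X>s)\,ds.
\]
Apply this to $\tau$ under $\mu_Y$ and to $\Phi$ under Lebesgue measure on $(0,1)$. Proposition~\ref{prop:tail} gives $\mu_Y(\tau>s)=\bar\tau\theta\Phi^{-1}(s)+o(s^{-\beta})$. Since $|e^{its}-1|\le\min(2,|t|s)$, we obtain
\[
\int e^{it\tau}d\mu_Y=1+it\bar\tau+\bar\tau\theta\psi(t)+\begin{cases}o(|t|^\beta),&\beta<2,\\o(t^2\log(1/|t|)),&\beta=2.\end{cases}
\]
For fixed $t\ne0$, the same formula gives $\psi(t/A_n)=O(1/n)$, and we have $A_n^{-2}=o(1/n)$. So Proposition~\ref{prop:eig} shows that, for any integers $k=k(n)\sim n/\bar\tau$,
\begin{equation}\label{eq:cf}
\int e^{it(\tau_k-k\bar\tau)/A_n}d\mu_Y=\exp\big(\theta n\psi(t/A_n)\big)+o(1).
\end{equation}

If $\alpha=1/2$, splitting the integral at $x=t^2$ gives $\psi(t)=-\frac12t^2\int_{t^2}^1\Phi^2\,dx+O(t^2)$. As $\Phi^2\approx1/x$, it follows that $n\psi(t/\sigma_n)\to-t^2/2$. In this case let $V$ have law $\mathcal N(0,\theta)$.

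If $\alpha>1/2$, write $K_n=M(\cdot/n)$. Then $n^{-\alpha}\Phi(x/n)=\Phi_{K_n}(x)$, so
\[
n\psi(t/n^\alpha)=\int_0^n\big(e^{it\Phi_{K_n}}-1-it\Phi_{K_n}\big)\,dx.
\]
Along $n_j$ this tends to the integral in~\eqref{eq:V}, by dominated convergence. In this case let $V=V_\theta(K)$, and restrict $n$ to the sequence $n_j$.

In both cases~\eqref{eq:cf} gives $(\tau_k-k\bar\tau)/A_n\to^dV$. Fix $x\in\R$ and take $k=\lfloor(n-xA_n)/\bar\tau\rfloor$. Since $S_n\phi=n-\bar\tau r_n$, on $Y$ we have
\[
S_n\phi<xA_n\iff r_n>k\iff\tau_k-k\bar\tau<n-k\bar\tau.
\]
Here $n-k\bar\tau=xA_n+O(1)$, so $S_n\phi/A_n\to^dV$. Together with~\eqref{eq:negl}, this proves ii) and iii).

For iv), recall that $\mathcal M$ is compact. Suppose that $n_j^{-\alpha}S_{n_j}v-B_j$ converges. By iii), the laws of $V_\theta(K)$, for $K$ a limit point of $K_{n_j}$, are translates of one another. By Lemma~\ref{lem:laws} there is only one limit point. Finally, along any subsequence on which $K_n\to K$, both distribution functions in~\eqref{eq:merge} converge uniformly to that of $v(0)V_\theta(K)$. Compactness then gives~\eqref{eq:merge}.\qed

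\begin{proof}[Proof of Corollary~\ref{cor}]
The map $s\mapsto M(e^{-s}\,\cdot)$ is a continuous injection of $\R/c\mathbb Z$ into $L^1_{\rm loc}(0,\infty)$, hence a homeomorphism onto its image. For $\alpha>1/2$, apply iii), iv) and Section~\ref{sec:laws}. For $\alpha=1/2$, the measure $\Phi^2dx$ is invariant under $x\mapsto e^cx$. Thus $\sigma_n^2\sim c^{-1}n\log n\int_1^{e^c}\Phi^2dx$, and ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

Write $r=e^{-c_1}$, $s_k=r^k$ and $\kappa=(\log2)/c_1$. Condition (W1) is clear in a) and b).
\begin{itemize}
\item For $M_1$, the function $g$ is a multiple of $x^{1+\alpha+\kappa}$ between jumps, and $\rho_s=2$. The product in (W3) equals $1$.
\item For $\widetilde M_1$, the function $g$ is a multiple of $x^{1+\alpha-\kappa}$ between jumps, and $\rho_s=1/2$. The product is $\approx x^{-\kappa}$. If $\kappa\le1+\alpha$, then $f'\ge1$ and $f$ is increasing on $[0,\frac12]$.
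\item For continuous $M$, the product equals $1$.
\end{itemize}
This verifies (W1)--(W3) in the stated ranges.

Let $h$ be the density of an ergodic acip. Call a nonempty open interval \emph{charged} if $h$ is essentially bounded away from zero on it. As $h|_Y\in BV$, there is a charged interval in $Y$. Since $h\circ f\ge h/f'$ and $f'$ is bounded, the image of a charged interval on which $f$ is continuous is charged.

It suffices to show that some charged interval contains $\frac12$. This gives $\theta>0$, and it gives uniqueness because distinct ergodic acips are mutually singular. \emph{Suppose that no charged interval contains $\frac12$.}

In case c), all images of a charged interval are then charged intervals. Their length never decreases, and it doubles at each of infinitely many visits to $Y$. This is impossible. For a) and b) we use the following observation.

\begin{lemma}\label{lem:fund}
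If $0<x<\frac12$ and $M$ has no upward jump in $(x,\frac12)$, then no charged interval contains $[x,f(x)]$.
\end{lemma}

\begin{proof}
Otherwise $b=\sup\{b':(x,b')\text{ is charged}\}$ satisfies $f(x)<b\le\frac12$. Take $b'\in(f(x),b)$ so close to $b$ that $f(b'^-)>b$. There are no upward jumps, so the images of the finitely many continuity intervals of $f$ in $(x,b')$ cover $(f(x),f(b'^-))$ up to a finite set. Hence $(x,f(b'^-))$ is charged, contrary to the definition of $b$.
\end{proof}

\subsection{The function $M_1$}

Here $\kappa<1$ and $C_0=2^{\alpha+\kappa}$. Put $p=1+\alpha+\kappa\in(1,3)$. Then $f$ maps $[0,1]$ into itself exactly when $f(s_1^-)=r+(2r)^p\le1$. This holds if $r\le1/3$. It implies $r+8r^3<1$, and so $r<0.42$. Also $g(s_k)/s_k=2^{\kappa-1}(2s_k)^\alpha<1$, so $f(s_k)<2s_k$.

Measure intervals by $|J|=\int_Jdx/x$. Since $xf'(x)\ge f(x)$, the smooth branches of $f$ do not decrease this length. Let $\Lambda\in(0,\infty)$ be the supremum of $|I|$ over charged $I\subset Y$. We claim that
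\begin{equation}\label{eq:ind}
|J|\le2^k\Lambda\quad\text{for every charged }J\subset(s_{k+1},1),\ k\ge0.
\end{equation}
For $k=0$, the interval is mapped smoothly until it lies in $Y$. For $k\ge1$, iterate $J$ until it is no longer contained in $(s_{k+1},s_k)$. If this image $J'$ lies in $(s_k,1)$, use induction. Otherwise $s_k$ divides $J'$ in two. The right part lies in $(s_k,1)$, and by Lemma~\ref{lem:fund} so does the image of the left part. Each part therefore has length at most $2^{k-1}\Lambda$, which proves~\eqref{eq:ind}.

Now let $I\subset Y$ be charged and let $J=f(I)=(a,b)$, so that $|I|=\int_Jdx/(1+x)$. By Lemma~\ref{lem:fund}, $a>0$. If $a\ge s_1$, then $|I|\le|J|/2\le\Lambda/2$.

Otherwise $a\in[s_{k+1},s_k)$ for some $k\ge1$. If $b\le s_k$, then $|I|\le s_k2^k\Lambda\le0.84\Lambda$. If $b>s_k$, then $b\le f(s_k)<2s_k$ by Lemma~\ref{lem:fund}, and the bound on the two parts gives
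\[
|I|\le2^{k-1}\Big(\frac{s_k}{1+s_k}+\frac{2s_k}{1+2s_k}\Big)\Lambda.
\]
Since $s_k<0.42^k$, the coefficient of $\Lambda$ is below $0.76$ for $k=1$, below $0.83$ for $k=2$, and below $1.5\cdot0.84^k<0.9$ for $k\ge3$. So $\Lambda\le0.9\Lambda$, a contradiction.

\subsection{The function $\widetilde M_1$}

Now $c_1\ge6$, $p=1+\alpha-\kappa$ and $C_0=2^p$. Put $U(x)=C_0x^\alpha$ and $u(x)=g(x)/x$. On $(0,\frac12)$ we have $U/2\le u\le U\le2$ and $f'=1+pu$. Measure intervals by
\[
|J|=\int_J\frac{dx}{\omega(x)},\qquad\omega(x)=\frac{x^p}{1+U(x)}.
\]
The function $q=x\omega'/\omega=1-\kappa+\alpha/(1+U)$ is decreasing, with $0<q\le p<2$. Hence $\omega$ is increasing and $\omega(fx)/\omega(x)\le(1+u)^q$, where $u$ and $q$ are evaluated at $x$. If $q\le1$, this is at most $1+pu$. If $q>1$, then $(q-1)(1+u)\le\alpha-\kappa=p-1$, so again
\[
(1+u)^q\le(1+u)(1+(q-1)u)\le1+pu.
\]
Thus the smooth branches of $f$ in $(0,\frac12)$ do not decrease length.

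Define $\Lambda$ as before, using this length. Let $I\subset Y$ be charged and $J=f(I)=(a,b)$. If $a\ge s_1$, then $|I|\le|J|/2\le\Lambda/2$.

Suppose that $a<s_1$, so that $b\le\frac12$. Put $a'=\inf\{x\in J:f(x)\ge b\}$. Then $b\le f(a')\le3a'$, and $a'\le s_1$ by Lemma~\ref{lem:fund}. Choose $k\ge1$ with $s_{k+1}<a'\le s_k$.

Before it enters $Y$, an orbit meets $(a',b)$ at most once. Also $f$ is injective on $[0,\frac12]$. So each of $s_1,\dots,s_k$ is hit, before entry to $Y$, by at most one point of $(a',b)$. Removing these points leaves at most $k+1$ intervals, and each is mapped smoothly onto a charged interval in $Y$. Therefore
\[
b-a'\le(k+1)\,\omega(b)\Lambda.
\]
If $a'>a$, then $b\ge f(a'^-)\ge a'(1+U(a')/2)$, and so
\[
\frac{b-a'}{b-a}\ge1-\frac{a'}b\ge\frac{U(a')}4\ge\frac{U(b)}{12}.
\]
The resulting lower bound is trivially true if $a'=a$. Using $1/\omega(\frac12)\le3C_0$, $\omega(b)\le b^p$ and $b\le3s_k$, we get
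\[
|I|\le\frac{b-a}{2\omega(\frac12)}\le18(k+1)b^{1-\kappa}\Lambda\le54(k+1)(2r)^k\Lambda.
\]
For $r\le e^{-6}$ this is at most $0.6\Lambda$. So $\Lambda\le0.6\Lambda$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Part a)}

We take a sawtooth like $\widetilde M_1$ with $c_1=\log2$, and move each jump by less than one step so that all the jumps lie on one orbit.

Let $\eps>0$ be small. Put $s_2=\frac14$ and $f(x)=2x$ on $[\frac14,\frac12]$. For $\ell\ge3$, let $f_\ell(x)=x+\eps2^{-\ell}x^\alpha$. Let $s_\ell$ be the first point of the backward $f_\ell$-orbit of $s_{\ell-1}$ that is at most $2^{-\ell}$, and set $f=f_\ell$ on $[s_\ell,s_{\ell-1})$.

Then $(1-\eps)2^{-\ell}\le s_\ell\le2^{-\ell}$, and $M(x)=\eps2^{-\ell}/x\in[\eps/2,2\eps]$ on $[s_\ell,s_{\ell-1})$. Extend $M$ by a constant beyond $\frac12$. Conditions (W1) and (W2) hold, and $f$ is increasing on $[0,\frac12]$. As $\rho_{s_\ell}=1/2$ for $\ell\ge3$, the product in (W3) is $\approx1/x$.

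Let $\ell\ge2$. Every orbit starting in $[s_{\ell+1},s_\ell)$ passes through
\[
J_\ell=[s_\ell,\ s_\ell+\eps2^{-\ell-1}s_\ell^\alpha)\subset[s_\ell,f(s_\ell)).
\]
The orbit of $s_\ell$ visits $s_{\ell-1},\dots,s_2$; say $f^n(s_\ell)=\frac14$. By monotonicity, $f^jJ_\ell\subset[f^js_\ell,f^{j+1}s_\ell)$ for $j\le n$. So $f^n$ is smooth on $J_\ell$.

For $x\in J_\ell$ and $j<n$, put $u_j=g(x_j)/x_j\le2\eps x_j^\alpha$. An interval $[z,2z]$ contains $O(\eps^{-1}z^{-\alpha})$ of these $x_j$. Hence $\sum u_j^2=O(\eps)$, with a constant depending only on $\alpha$. For small $\eps$,
\[
(f^n)'(x)=\prod_{j<n}(1+\alpha u_j)\le\prod_{j<n}(1+u_j)^\alpha e^{u_j^2}\le2(x_n/x)^\alpha\le2s_\ell^{-\alpha}.
\]
Thus $f^nJ_\ell\subset[\frac14,\frac14+\eps2^{-\ell})$. For $0<t<\eps2^{-\ell}$ we have $f^2(\frac14+t)=4t<s_{\ell+1}$, provided $\eps<1/9$.

Discard the countably many orbits that hit $\frac14$. Every other orbit starting in $[s_{\ell+1},s_\ell)$ visits $Y$ once and then lands in $(0,s_{\ell+1})$. Its $k$-th excursion therefore lasts $\gg2^{\alpha k}$ steps, so there are $O(\log n)$ excursions before time $n$. By~\eqref{eq:sums} with $\nu=1$, each contributes $O(1)$ to $S_n(v-v(0))$.

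Almost every orbit enters $(0,\frac14)$, because $f$ is the doubling map on $[\frac14,1]$. This proves the estimate. Taking $v(x)=x$ shows that there is no acip.

\subsection{Part b)}

We use the notation $r$, $s_\ell$, $\kappa$ of Section~\ref{sec:ex}, where (W1) and (W2) were checked. For $1<\kappa\le1+\alpha$ and $\ell\ge2$, we have $g(x)=2^{1-\ell}(2x)^{1+\alpha-\kappa}$ on $[s_\ell,s_{\ell-1})$.

At $\kappa=1+\alpha$ we have $2^{-2/3}<r<2^{-1/2}$. Hence
\[
f(s_3^-)=r^3+\tfrac18<s_2,\qquad f(s_3)=r^3+\tfrac14>\tfrac12,\qquad2f(s_2^-)-1=2r^2-\tfrac12<s_2.
\]
The three strict inequalities persist for slightly smaller $\kappa$. Put $\delta=2f(s_3)-1>0$. Since $f$ is increasing on $[0,\frac12]$, an orbit in $(0,s_2)$ reaches $[s_3,s_2)$, and two steps later it lies in $[\delta,s_2)$. So every orbit in $(0,1]$ eventually stays in $[\delta,1]$, and every acip is carried by $[\delta,1]$.

Replace $\widetilde M_1$ by a constant on a small interval $(0,\delta')$ with $\delta'<\delta$. The new map satisfies (W1)--(W3). Every ergodic acip of the original map is an ergodic acip of the new one, with $\theta=0$ and almost surely the same orbits. Theorem~\ref{thm:main}\,iii) now gives $n^{-\alpha}S_nv\to0$ in probability.\qed

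\end{document}
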